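\documentclass[reqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\fa{\mathfrak a}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\faq{\fa_\fq}
\def\fah{\fa_\fh}
\def\cC{\mathscr C}
\def\cP{\mathscr P}
\def\cU{\mathscr U}
\def\Rt{\mathcal R}
\def\Ht{\mathcal H}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\Re{\mathrm{Re}\,}
\def\inp#1#2{\langle #1,#2\rangle}
\def\rh{\rho_{Q,\fh}}

\title{A short proof of the convergence of cuspidal integrals\\ in split rank one}
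\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Ban and Kuit proved that on a reductive symmetric space of split rank one, the cuspidal
integrals attached to $\fh$-compatible minimal parabolic subgroups converge on the Schwartz space.
We derive this theorem from one explicit integral of an eigenfunction of the Casimir operator.
The argument also shows that $\fh$-compatibility is necessary.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}
\setcounter{section}{9}
\renewcommand{\thesection}{\Alph{section}}

The purpose of this article is to give a short proof of the convergence theorem that underlies the
notion of cusp form for reductive symmetric spaces of split rank one.

Let $G/H$ be a reductive symmetric space and $\cC(G/H)$ its Harish-Chandra Schwartz space. To a
minimal parabolic subgroup $Q$ of $G$, with unipotent radical $N_Q$, one would like to attach the
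Radon transform
\begin{equation}\label{e: Radon}
\Rt_Q\phi(g)=\int_{N_Q/N_Q\cap H}\phi(gn)\,dn\qquad(\phi\in\cC(G/H),\ g\in G).
\end{equation}
For the group, the convergence of such integrals is due to Harish-Chandra \cite{HC}. For other
symmetric spaces it depends on the position of $Q$ relative to $H$. Following a proposal of
Flensted-Jensen, suitable $Q$ were treated by explicit computation for the hyperbolic spaces, in
\cite{AFS} and \cite{AF}. The general result is the main theorem of van den Ban and Kuit
\cite[Thm.~7.23]{BK}: if $G/H$ has split rank one and $Q$ satisfies a condition on its roots, called
$\fh$-compatibility, then (\ref{e: Radon}) converges absolutely and defines a continuous map
$\cC(G/H)\to C^\infty(G/N_Q)$. For $\mathrm{SL}(n,\R)/\mathrm{GL}(n-1,\R)$ a direct proof is given in
\cite{BKS1}, together with the converse. In higher split rank the integrals do not always converge,
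see \cite[Sect.~4]{FK}.

The proof in \cite{BK} is the only general one we know of. It expresses $\Rt_Q$ through a Fourier
transform, built from a family of Eisenstein integrals constructed in a separate paper, and then
shifts a contour. The remaining integral is handled by the theory of the most continuous part of
$L^2(G/H)$, and the residues are shown to belong to the discrete series.

We prove the same statement, as Theorem \ref{t: convergence}, without harmonic analysis on $G/H$.
Apart from basic structure theory we need two classical results, the Gindikin--Karpelevich formula and
Landau's theorem on Laplace transforms of positive measures. In addition we find the exact amount of
decay that is needed (Proposition \ref{p: sharp}) and prove the converse for all spaces of split
rank one (Theorem \ref{t: converse}). We have not seen these two results in this generality
elsewhere. The applications to the discrete series in \cite[Sect.~8]{BK} are not reproved here.

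The proof runs as follows. Let $\tau$ be the radial coordinate on $G/H$. Schwartz functions decay
faster than $e^{-\rho\tau}(1+\tau)^{-\kappa}$ for every $\kappa$, so it is enough to integrate one
function of this form. In Section \ref{s: Radon} we identify $N_Q/N_Q\cap H$ with a subgroup $N_*$
and show that $\tau\geq r$ on $N_*a_{-r}$, where $a_t$ is the one-parameter group in the radial
direction. In Section \ref{s: Casimir} we take the radial eigenfunction
$\Phi_\lambda\sim e^{-(\lambda+\rho)\tau}$ of the Casimir operator. It is only defined for large
$\tau$, but for large $r$ this suffices to integrate it over $N_*a_{-r}$. The result is
\begin{equation}\label{e: intro identity}
\int_{N_*}\Phi_\lambda\big(\tau(na_{-r})\big)\,dn=c(\lambda)\,e^{-(\lambda+\rho)r},
\end{equation}
with $c$ a partial $c$-function of the Riemannian space $G/K$. For large $\lambda$ this holds because
the left-hand side solves a differential equation in $r$ with constant coefficients, and its behavior
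as $r\to\infty$ is known. By Landau's theorem the identity persists, with a convergent integral, for
as long as $c(\lambda)$ stays finite. The group $Q$ is $\fh$-compatible exactly when this is so for
all $\lambda>0$. In Section \ref{s: convergence} an integration over $0<\lambda\leq1$ completes the
proof.

Several ingredients come from earlier work. The group $N_*$ is that of \cite[Sect.~2]{AFS} and
\cite[Prop.~2.16]{BB}. That $\Rt_Q$ turns eigenfunctions into sums of two exponentials is observed in
\cite{AFS}, see also \cite[Lemma 8.4]{BK}. That $\fh$-compatibility governs the convergence of an
intertwining integral is the content of \cite[Prop.~7.16]{BK}, and the scalar $c$-function appears in
\cite[Sect.~4]{BKS2}. The functions $\Phi_\lambda$ are Harish-Chandra's series solutions, which are
also used in \cite[\S7.4]{BK}. For $H=K$, the identity (\ref{e: intro identity}) is in essence the
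familiar formula for the horospherical integral of the resolvent kernel, and the use of Landau's
theorem to pass from continuation to convergence is an old device of analytic number theory. What we
add is that (\ref{e: intro identity}) holds for every $G/H$ of split rank one and every $Q$, and that
it settles the convergence problem.

\setcounter{section}{0}
\renewcommand{\thesection}{\arabic{section}}
\section{Notation and preliminaries}

\subsection{The symmetric space}
Let $G$ be a reductive group of the Harish-Chandra class with an involution $\sigma$, and let $H$ be
open in $G^\sigma$. Choose a Cartan involution $\theta$ commuting with $\sigma$ and put $K=G^\theta$.
The eigenspace decompositions for $\sigma$ and $\theta$ are written $\fg=\fh\oplus\fq=\fk\oplus\fp$.
Let $B$ be a symmetric bilinear form on $\fg$, invariant under $\Ad(G)$, $\sigma$ and $\theta$, such
that $\inp{Y}{Y'}=-B(Y,\theta Y')$ is an inner product. Its Casimir element is denoted by $\Omega$.

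Take $\faq$ maximal abelian in $\fp\cap\fq$ and extend it to a maximal abelian subspace
$\fa=\faq\oplus\fah$ of $\fp$, with $\fah=\fa\cap\fh$. Put $A=\exp\fa$, $A_\fh=\exp\fah$, $M=Z_K(\fa)$
and $L=MA$. For $l=ma\in L$ and $\nu\in\fa^*_\C$ we write $l^\nu=e^{\nu(\log a)}$. Let $\Sigma$ be the
set of roots of $\fa$ in $\fg$, with root spaces $\fg_\alpha$ of dimension $m_\alpha$. Let $\cP(A)$ be
the set of minimal parabolic subgroups that contain $A$. Each $Q\in\cP(A)$ has a positive system
$\Sigma(Q)$ and a unipotent radical $N_Q$; we put $\bar N_Q=\theta N_Q$ and
$$
\rho_Q=\frac12\sum_{\alpha\in\Sigma(Q)}m_\alpha\alpha,\qquad
\rh=\frac12\sum_{\alpha\in\Sigma(Q),\ \alpha|_{\faq}=0}m_\alpha\alpha .
$$
Following \cite{BK}, we call $Q$ \emph{$\fh$-compatible} if $\inp{\alpha}{\rh}\geq0$ for every
$\alpha\in\Sigma(Q)$. The \emph{Harish-Chandra transform} is defined in terms of (\ref{e: Radon}) by
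$$
\Ht_Q\phi(l)=\delta_Q(l)\,\Rt_Q\phi(l),\qquad \delta_Q(l)=l^{\rho_Q-\rh}\qquad(l\in L).
$$

\medbreak\noindent
{\bf Assumption:} \emph{from now on, $\dim\faq=1$.}
\medbreak

We fix $Q\in\cP(A)$, not necessarily $\fh$-compatible. In the open chamber of $Q$ choose
$Z=Z_\fq+Z_\fh$ with $Z_\fq\neq0$, and put
$$
X=Z_\fq/|Z_\fq|,\qquad a_t=\exp tX .
$$
Let $\fg=\bar\fn_0\oplus\fg_0\oplus\fn_0$ be the decomposition according to the sign of the
eigenvalues of $\ad X$. Then $\bar\fn_0=\theta\fn_0=\sigma\fn_0$. We define
$$
\Sigma_*=\{\alpha\in\Sigma(Q):\alpha(X)>0\},\qquad \fn_*=\fn_Q\cap\fn_0,\qquad N_*=\exp\fn_* .
$$
Let $\rho_0,\rho_*\in\fa^*$ be the half sums of the roots in $\fn_0$ and in $\fn_*$, counted with
multiplicity, and put $\rho=\rho_0(X)$. The involution $\sigma\theta$ preserves $\fn_0$ and equals
$-1$ on $\fah$, so $\rho_0=\rho\,\inp{X}{\cdot\,}$.

Let $P\in\cP(A)$ be the group whose chamber contains $-X+\epsilon Z$ for small $\epsilon>0$. Its roots
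are those with $\alpha(X)<0$, together with those in $\Sigma(Q)$ with $\alpha(X)=0$. Hence
$\Sigma(Q)\setminus\Sigma(P)=\Sigma_*$, so that $N_*=\bar N_P\cap N_Q$ and
\begin{equation}\label{e: rho}
\rho_Q-2\rho_*=\rho_P=\rh-\rho_0,\qquad |\rho_Q|^2=|\rho_P|^2=|\rh|^2+\rho^2 .
\end{equation}

Functions on $G/H$ are viewed as right $H$-invariant functions on $G$. By the polar decomposition
$G=K\exp(\faq)H$, such a function is defined by $\tau(ka_th)=|t|$. The Schwartz space $\cC(G/H)$
consists of the smooth functions for which the seminorms
$$
\mu_{u,\kappa}(\phi)=\sup_{G/H}\ e^{\rho\tau}(1+\tau)^\kappa\,|L_u\phi|
\qquad(u\in U(\fg),\ \kappa\in\N)
$$
are finite; here $L_u$ denotes left differentiation. In \cite{BK} the weight $\Theta^{-1}$ is used in
place of $e^{\rho\tau}$, where $\Theta(g)=\Xi(g\sigma(g)^{-1})^{1/2}$. This gives the same space and
topology, since Harish-Chandra's estimates for $\Xi$ yield
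$e^{-\rho\tau}\leq\Theta\leq Ce^{-\rho\tau}(1+\tau)^{\kappa_0}$. The subspace $C_c^\infty(G/H)$ is
dense in $\cC(G/H)$. For these facts see \cite[Sect.~17]{B}.

We write $f_1\asymp f_2$ if $f_1/f_2$ lies between two positive constants.

\subsection{Two classical theorems}
For $g\in G$ let $a_P(g)\in A$ be determined by $g\in K\,a_P(g)\,N_P$.

\begin{Thm}[Gindikin--Karpelevich; see {\cite[Ch.~IV, \S6]{He}}]\label{t: GK}
Let $\nu\in\fa_\C^*$ satisfy $\Re\inp{\nu}{\gamma}>0$ for all $\gamma\in\Sigma(P)\setminus\Sigma(Q)$.
Then, with absolute convergence,
$$
\int_{\bar N_P\cap N_Q}a_P(n)^{-\nu-\rho_P}\,dn
=C\prod_\gamma c_\gamma\Big(\frac{\inp{\nu}{\gamma}}{\inp{\gamma}{\gamma}}\Big).
$$
Here $C>0$ is a constant, $\gamma$ runs over the indivisible roots in $\Sigma(P)\setminus\Sigma(Q)$,
and
$$
c_\gamma(z)=\frac{2^{-z}\,\Gamma(z)}
{\Gamma\big(\frac12(\frac12m_\gamma+1+z)\big)\,\Gamma\big(\frac12(\frac12m_\gamma+m_{2\gamma}+z)\big)}.
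$$
\end{Thm}

All we use about $c_\gamma$ is that it is holomorphic for $\Re z>0$, positive for $z>0$, and has a
simple pole at $0$.

\begin{Thm}[Landau; see {\cite[Ch.~II, \S5]{W}}]\label{t: Landau}
Let $\omega$ be a positive measure on $[0,\infty[$ and let $\lambda_0$ be the infimum of the real
$\lambda$ for which $D(\lambda)=\int e^{-\lambda t}\,d\omega(t)$ is finite. Then $D$ is holomorphic
for $\Re\lambda>\lambda_0$. If $\lambda_0$ is finite, then $D$ has no holomorphic continuation to a
neighborhood of $\lambda_0$.
\end{Thm}

\section{Radon transforms}\label{s: Radon}

\subsection{Reduction to the group $N_*$}

\begin{Lemma}\label{l: Nstar}\
\begin{enumerate}
\item[\rm(a)] The group $N_*$ acts simply transitively on $N_Q/N_Q\cap H$.
\item[\rm(b)] The group $Q$ is $\fh$-compatible if and only if $\inp{\alpha}{\rh}\geq0$ for all
$\alpha\in\Sigma_*$.
\end{enumerate}
\end{Lemma}

\begin{proof}
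Let $\alpha\in\Sigma(Q)\setminus\Sigma_*$. Suppose first that $\alpha(X)=0$. Then $\fg_\alpha$ is
$\sigma$-stable. For $E\in\fg_\alpha\cap\fq$ the element $E-\theta E$ of $\fp\cap\fq$ commutes with
$X$, hence lies in $\faq$, which forces $E=0$. Thus $\fg_\alpha\subseteq\fh$. Moreover
$\inp{\alpha}{\rh}>0$, as $\rh$ is the half sum of a positive system for $\fg_0$ that contains
$\alpha$.

Suppose next that $\alpha(X)<0$. Then $\sigma\alpha(Z)=\alpha(Z)-2\alpha(Z_\fq)>0$, so
$\sigma\alpha\in\Sigma_*$. Each $E\in\fg_\alpha$ is therefore the sum of $-\sigma E\in\fn_*$ and
$E+\sigma E\in\fn_Q\cap\fh$. Moreover $\inp{\alpha}{\rh}=\inp{\sigma\alpha}{\rh}$. We have proved (b),
and also that $\fn_Q=\fn_*+(\fn_Q\cap\fh)$.

If the Lie algebra of a connected nilpotent group $N$ is the sum of two subalgebras $\fn_1$ and
$\fn_2$, then $N=N_1N_2$. Indeed, by induction on the dimension each element is of the form
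$n_1n_2\exp Y$ with $Y$ central. If $Y=Y_1+Y_2$ with $Y_i\in\fn_i$, then $Y_1$ and $Y_2$ commute, and
the element equals $n_1\exp Y_1\exp Y_2\,n_2$. Hence $N_Q=N_*(N_Q\cap H)$. Finally,
$N_*\cap H\subseteq\exp\fn_0\cap\exp\bar\fn_0=\{e\}$.
\end{proof}

By (a), the invariant measure on $N_Q/N_Q\cap H$ corresponds to a Haar measure on $N_*$. Since $L$
normalizes $N_*$, we obtain for $g\in G$ and $l\in L$ that
\begin{equation}\label{e: Radon Nstar}
\Rt_Q\phi(g)=\int_{N_*}\phi(gn)\,dn,\qquad
\Rt_Q\phi(gl)=l^{-2\rho_*}\int_{N_*}\phi(gnl)\,dn .
\end{equation}

If $\fn_0=0$, then $Q$ is $\fh$-compatible, $N_*$ is trivial and $\Rt_Q\phi=\phi$, so that there is no
convergence problem. We therefore assume that $\fn_0\neq0$, that is, $\rho>0$.

\subsection{The radial coordinate on $N_*a_{-r}$}
For $n\in N_*$ we put $b(n)=-\inp{X}{\log a_P(n)}$.

\begin{Lemma}\label{l: tau}\
\begin{enumerate}
\item[\rm(a)] For $g$ in a compact subset of $G$ and $x\in G$, the difference $\tau(gx)-\tau(x)$ is
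bounded.
\item[\rm(b)] For $n\in N_*$ and $r\in\R$ we have $b(n)\geq0$ and $\tau(na_{-r})\geq r+\frac12b(n)$.
\item[\rm(c)] For $n\in N_*$ we have $\tau(na_{-r})-r\to b(n)$ as $r\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi$ be the representation of $G$ on $\bigwedge^{\dim\fn_0}\fg$. For the inner product induced by
that of $\fg$ we have $\xi(g)^*=\xi(\theta g)^{-1}$. The extreme eigenvalues of $\xi(X)$ are
$\pm2\rho$, and the eigenspace for $-2\rho$ is the top exterior power of $\bar\fn_0$. Let $v$ be a unit
vector on this line. It is fixed by $N_P$, and $\xi(a)v=a^{-2\rho_0}v$ for $a\in A$. If $g=ka_th$,
then $g\sigma(g)^{-1}=ka_{2t}\sigma(k)^{-1}$. Therefore
\begin{equation}\label{e: norms}
\|\xi(g\sigma(g)^{-1})\|=e^{4\rho\tau(g)},\qquad \|\xi(n)v\|=e^{2\rho b(n)}
\qquad(g\in G,\ n\in N_*).
\end{equation}
The first identity gives (a), by submultiplicativity of the operator norm. The second gives
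$b(n)\geq0$, because $\xi(n)v-v$ is orthogonal to $v$.

For $g=na_{-r}$ the operator in (\ref{e: norms}) is $S_r=\xi(n)\,\xi(a_{-2r})\,\xi(\sigma n)^{-1}$.
As $\sigma n\in N_P$, we have $S_rv=e^{4\rho r}\xi(n)v$, and (b) follows.

As $r\to\infty$, the operator $e^{-4\rho r}\xi(a_{-2r})$ tends to the orthogonal projection onto
$\R v$. Hence $e^{-4\rho r}S_r$ tends to an operator of rank one, with norm
$\|\xi(n)v\|\,\|\xi(\theta\sigma n)v\|$. The two factors are equal, since $\theta\sigma$ induces an
isometry which preserves $\R v$. Thus $e^{4\rho(\tau(na_{-r})-r)}\to e^{4\rho b(n)}$, which is (c).
\end{proof}

\subsection{A partial $c$-function}
Let $\lambda_Q$ be the least $\lambda\geq0$ such that
\begin{equation}\label{e: linear forms}
\lambda\,\alpha(X)+\inp{\alpha}{\rh}\geq0\qquad(\alpha\in\Sigma_*),
\end{equation}
and let $d$ be the number of indivisible $\alpha\in\Sigma_*$ for which equality holds at
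$\lambda=\lambda_Q$. By Lemma \ref{l: Nstar}(b), $Q$ is $\fh$-compatible if and only if
$\lambda_Q=0$. If $\lambda_Q>0$, then $d\geq1$.

\begin{Lemma}\label{l: c}
For $\Re\lambda>\lambda_Q$ the integral
$$
c(\lambda)=\int_{N_*}e^{-(\lambda+\rho)b(n)}\,dn
$$
converges absolutely and depends holomorphically on $\lambda$. On $]\lambda_Q,\lambda_Q+1]$ we have
$c(\lambda)\asymp(\lambda-\lambda_Q)^{-d}$.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{t: GK} with $\nu=-\lambda\inp{X}{\cdot\,}-\rh$. By (\ref{e: rho}) the integrand
there is $e^{-(\lambda+\rho)b(n)}$. The relevant roots are $\gamma=-\alpha$ with $\alpha\in\Sigma_*$,
and $\inp{\nu}{\gamma}$ is the left-hand side of (\ref{e: linear forms}).
\end{proof}

\section{Eigenfunctions of the Casimir operator}\label{s: Casimir}

\subsection{Radial eigenfunctions}
Choose an orthonormal basis $(E_j)$ of $\fn_0$ with $[X,E_j]=\beta_jE_j$ and
$\sigma\theta E_j=\epsilon_jE_j$. Then $\beta_j>0$, $\epsilon_j=\pm1$ and $\sum\beta_j=2\rho$. Put
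$$
J_j(t)=e^{\beta_jt}-\epsilon_je^{-\beta_jt},\qquad J=\prod_jJ_j .
$$
The next lemma is well known, cf.\ \cite{FJ}; we include the computation.

\begin{Lemma}\label{l: radial}
The function $\tau$ is smooth where it is positive. If $\psi$ is smooth on an open subinterval of
$]0,\infty[$, then $\Omega(\psi\circ\tau)=(\psi''+J^{-1}J'\psi')\circ\tau$.
\end{Lemma}

\begin{proof}
Replacing $X$ by $-X$ does not change $J$. By invariance under $K$ and $H$ it is therefore enough to
work at $a_t$ with $t>0$. Fix $j$, drop it from $E_j,\beta_j,\epsilon_j$, and put
$$
Y=e^{-\beta t}E+e^{\beta t}\theta E\in\Ad(a_{-t})\fk,\qquad W=E+\epsilon\,\theta E\in\fh .
$$
The bracket $[E,\theta E]$ lies in $\fg_0\cap\fp\cap\fq=\R X$, and pairing it with $X$ shows that it
equals $-\beta X$. Hence
$$
J_j(t)E=e^{\beta t}W-\epsilon Y,\qquad J_j(t)\,\theta E=Y-e^{-\beta t}W,\qquad
[W,Y]=-\beta J_j(t)X .
$$
We also have the orthogonal decomposition
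$\fg_0=\R X\oplus(\fg_0\cap\fk)\oplus(\fg_0\cap\fp\cap\fh)$. It follows that
$\fg=\Ad(a_{-t})\fk+\R X+\fh$. So the polar map is a submersion there, and $\tau$ is smooth.

Acting from the right, the elements of $(\Ad(a_{-t})\fk)\,U(\fg)+U(\fg)\fh$ annihilate $\psi\circ\tau$
at $a_t$. Modulo this subspace,
$$
-(E\,\theta E+\theta E\,E)\equiv-\frac{e^{\beta t}+\epsilon e^{-\beta t}}{J_j(t)^2}\,[W,Y]
=\frac{J_j'(t)}{J_j(t)}\,X ,
$$
and the Casimir element of $\fg_0$ is congruent to $X^2$. The element $\Omega$ is the sum of the latter
and the terms on the left, one for each $j$.
\end{proof}

\begin{Lemma}\label{l: Phi}
There are constants $t_0,\eta>0$, and for $\Re\lambda>0$ there are smooth functions
$$
\Phi_\lambda(t)=e^{-(\lambda+\rho)t}\big(1+\varepsilon_\lambda(t)\big)\qquad(t>t_0),
$$
with the following properties.
\begin{enumerate}
\item[\rm(a)] $\Omega(\Phi_\lambda\circ\tau)=(\lambda^2-\rho^2)\,\Phi_\lambda\circ\tau$ on the set
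where $\tau>t_0$.
\item[\rm(b)] $\varepsilon_\lambda(t)$ is holomorphic in $\lambda$ and real for real $\lambda$, and
$|\varepsilon_\lambda(t)|\leq\frac12e^{-\eta(t-t_0)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the standard construction of the Jost solution. Let $\eta=2\min\beta_j$. As $t\to\infty$ we
have $J(t)^{1/2}=e^{\rho t}(1+O(e^{-\eta t}))$, and $V=J^{-1/2}(J^{1/2})''-\rho^2$ is
$O(e^{-\eta t})$. By Lemma \ref{l: radial}, the function
$\Phi_\lambda=J^{-1/2}e^{-\lambda t}w$ satisfies (a) if $w''-2\lambda w'=Vw$. This equation holds for
any bounded continuous solution of
$$
w=1+T_\lambda w,\qquad
T_\lambda w(t)=\int_t^\infty\frac{1-e^{-2\lambda(s-t)}}{2\lambda}\,V(s)\,w(s)\,ds .
$$
The fraction is at most $s-t$ in absolute value. Hence, for $t\geq1$,
$$
|T_\lambda w(t)|\leq Ce^{-\eta t}\sup_{s\geq t}|w(s)|,
$$
with $C$ independent of $\lambda$. For large $t_0$ the series $w=\sum_{k\geq0}T_\lambda^k1$ therefore
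converges uniformly for $t\geq t_0$ and $\Re\lambda>0$. Its sum is holomorphic in $\lambda$, real for
real $\lambda$, and equal to $1+O(e^{-\eta t})$ uniformly in $\lambda$. After enlarging $t_0$ we obtain
(b).
\end{proof}

\subsection{The Radon transform of $\Phi_\lambda$}
For $r>t_0$ the function $\Phi_\lambda\circ\tau$ is defined on all of $N_*a_{-r}$, by Lemma
\ref{l: tau}(b).

\begin{Prop}\label{p: identity}
Let $r>t_0$ and $\Re\lambda>\lambda_Q$. Then, with absolute convergence,
\begin{equation}\label{e: identity}
\int_{N_*}\Phi_\lambda\big(\tau(na_{-r})\big)\,dn=c(\lambda)\,e^{-(\lambda+\rho)r}.
\end{equation}
\end{Prop}

\begin{proof}
We first take $\lambda$ real and larger than $\rho+2\lambda_Q$. Put $\phi=\Phi_\lambda\circ\tau$ and
$$
f(r)=e^{\rho r}\int_{N_*}\phi(na_{-r})\,dn\qquad(r>t_0).
$$
By Lemmas \ref{l: tau}(b) and \ref{l: Phi}(b),
$$
0<e^{(\lambda+\rho)r}\phi(na_{-r})\leq\tfrac32\,e^{-\frac12(\lambda+\rho)b(n)} .
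$$
The right-hand side has the finite integral $\frac32c(\frac12(\lambda-\rho))$. The middle term tends
to $e^{-(\lambda+\rho)b(n)}$ as $r\to\infty$, by Lemma \ref{l: tau}(c). By dominated convergence, $f$
is continuous and
\begin{equation}\label{e: limit}
\lim_{r\to\infty}e^{\lambda r}f(r)=c(\lambda).
\end{equation}

Next we show that $f''=\lambda^2f$. Let $\cU$ be the union of the sets $KA_\fh a_{-r}N_Q$ over
$r>t_0$; it is open by the Iwasawa decomposition. By Lemma \ref{l: Nstar}(a) we have
$KA_\fh a_{-r}N_Q\subseteq KN_*a_{-r}H$, so $\tau>t_0$ on $\cU$. Hence $F=\Rt_Q\phi$ is defined on
$\cU$, and it is left $K$-invariant and right $N_Q$-invariant. From (\ref{e: Radon Nstar}) and
(\ref{e: rho}) we obtain
\begin{equation}\label{e: F on A}
a^{\rho_Q}F(a)=y^{\rh}f(r)\qquad(a=ya_{-r},\ y\in A_\fh,\ r>t_0).
\end{equation}
In particular, $F$ is continuous. The operator $\Omega$ is symmetric and commutes with right
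translations. For $\chi\in C_c^\infty(\cU)$, Fubini's theorem and Lemma \ref{l: Phi}(a) thus give
$$
\int_\cU F\,\Omega\chi\,dg=\int_{N_*}\int_\cU\phi(gn)\,\Omega\chi(g)\,dg\,dn
=(\lambda^2-\rho^2)\int_\cU F\chi\,dg .
$$
On left $K$-invariant functions $\Omega$ is the Laplacian of $K\backslash G$, which is elliptic. So
$F$ is smooth and $\Omega F=(\lambda^2-\rho^2)F$. On functions that are also right $N_Q$-invariant,
$\Omega$ acts by the familiar formula
$$
a^{\rho_Q}\,\Omega F(a)=(\Delta_A-|\rho_Q|^2)\big(a^{\rho_Q}F(a)\big),
$$
where $\Delta_A$ is the Euclidean Laplacian of $A$. Inserting (\ref{e: F on A}) and using
(\ref{e: rho}) we find
$$
(\lambda^2-\rho^2)f=f''+(|\rh|^2-|\rho_Q|^2)f=f''-\rho^2f .
$$
Thus $f$ is a linear combination of $e^{\lambda r}$ and $e^{-\lambda r}$, and (\ref{e: limit}) forces
$f(r)=c(\lambda)e^{-\lambda r}$. This proves (\ref{e: identity}) for large real $\lambda$.

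Finally, we lower $\lambda$. Fix $r>t_0$, write $\tau_r(n)=\tau(na_{-r})$, and put
$$
D(\lambda)=\int_{N_*}e^{-(\lambda+\rho)\tau_r}\,dn,\qquad
R(\lambda)=\int_{N_*}e^{-(\lambda+\rho)\tau_r}\,\varepsilon_\lambda(\tau_r)\,dn .
$$
The function $D$ is the Laplace transform of a positive measure, and it is finite for large $\lambda$.
Let $\lambda_0<\infty$ be its abscissa of convergence. By Lemma \ref{l: Phi}(b), the integral $R$
converges absolutely and is holomorphic for $\Re\lambda>\max(0,\lambda_0-\eta)$. The identity
(\ref{e: identity}) reads
\begin{equation}\label{e: D}
D(\lambda)=c(\lambda)\,e^{-(\lambda+\rho)r}-R(\lambda).
\end{equation}
It holds for large real $\lambda$, hence by analytic continuation for
$\Re\lambda>\max(\lambda_0,\lambda_Q)$. If $\lambda_0>\lambda_Q$, then the right-hand side of
(\ref{e: D}) is holomorphic in a neighborhood of $\lambda_0$, which contradicts Theorem
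\ref{t: Landau}. Hence $\lambda_0\leq\lambda_Q$, and the proposition follows.
\end{proof}

\begin{Ex}
Let $G/H$ be the Riemannian hyperbolic space of dimension $3$ and curvature $-1$. Then $\rho=1$,
$N_*\simeq\R^2$ and $\Phi_\lambda(t)=e^{-\lambda t}/(2\sinh t)$. For $n\in N_*$ with coordinate
$x\in\R^2$ we have $\cosh\tau(na_{-r})=\cosh r+\frac12e^r|x|^2$ and $b(n)=\log(1+|x|^2)$. Both sides
of (\ref{e: identity}) equal $\pi\lambda^{-1}e^{-(\lambda+1)r}$.
\end{Ex}

\section{Convergence on the Schwartz space}\label{s: convergence}

\subsection{The basic estimate}

\begin{Prop}\label{p: sharp}\
\begin{enumerate}
\item[\rm(a)] If $Q$ is $\fh$-compatible and $\kappa>0$, then
$\int_{N_*}e^{-\rho\tau(n)}(1+\tau(n))^{-\kappa}\,dn$ is finite if and only if $\kappa>d$.
\item[\rm(b)] If $Q$ is not $\fh$-compatible, then
$\int_{N_*}e^{-(\lambda_Q+\rho)\tau(n)}\,dn=\infty$.
\end{enumerate}
\end{Prop}

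\begin{proof}
Fix $r>t_0$. By Lemma \ref{l: tau}(a), the difference $\tau(na_{-r})-\tau(a_rna_{-r})$ is bounded, and
conjugation by $a_r$ multiplies the measure on $N_*$ by a constant. For real $\lambda$ we have
$\frac12\leq1+\varepsilon_\lambda\leq\frac32$. Proposition \ref{p: identity} and Lemma \ref{l: c} now
give
\begin{equation}\label{e: two sided}
\int_{N_*}e^{-(\lambda+\rho)\tau(n)}\,dn\asymp c(\lambda)\asymp(\lambda-\lambda_Q)^{-d}
\qquad(\lambda_Q<\lambda\leq\lambda_Q+1).
\end{equation}
In case (b) we have $d\geq1$, and it suffices to let $\lambda$ decrease to $\lambda_Q$. In case (a) we
have $\lambda_Q=0$. Multiply (\ref{e: two sided}) by $\lambda^{\kappa-1}$ and integrate over $]0,1]$.
Since
$$
\int_0^1\lambda^{\kappa-1}e^{-\lambda t}\,d\lambda\asymp(1+t)^{-\kappa}\qquad(t\geq0),
$$
Tonelli's theorem shows that the integral in (a) is finite if and only if
$\int_0^1\lambda^{\kappa-1-d}\,d\lambda$ is.
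\end{proof}

\begin{Rem}
For the real hyperbolic spaces and the parabolic subgroup used in \cite{AFS} one has $d=1$. The value
$\kappa=2$ is the hypothesis under which convergence is proved in \cite[Thm.~5.1]{AFS}.
\end{Rem}

\subsection{The convergence theorem and its converse}

\begin{Thm}[van den Ban and Kuit]\label{t: convergence}
Let $G/H$ have split rank one and let $Q\in\cP(A)$ be $\fh$-compatible. For every $\phi\in\cC(G/H)$
the integrals
$$
\Rt_Q\phi(g)=\int_{N_Q/N_Q\cap H}\phi(gn)\,dn,\qquad
\Ht_Q\phi(l)=\delta_Q(l)\int_{N_Q/N_Q\cap H}\phi(ln)\,dn
$$
converge absolutely for all $g\in G$ and $l\in L$. They define continuous linear maps
$$
\Rt_Q:\cC(G/H)\to C^\infty(G/N_Q),\qquad \Ht_Q:\cC(G/H)\to C^\infty(L/L\cap H),
$$
which are the unique continuous extensions of the transforms on $C_c^\infty(G/H)$.
\end{Thm}

\begin{proof}
Let $S\subseteq G$ be compact. By Lemma \ref{l: tau}(a) there is a constant $C$ such that
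$$
|L_u\phi(gn)|\leq C\,\mu_{u,d+1}(\phi)\;e^{-\rho\tau(n)}(1+\tau(n))^{-d-1}
\qquad(g\in S,\ n\in N_*)
$$
for all $\phi\in\cC(G/H)$ and $u\in U(\fg)$. The right-hand side is integrable over $N_*$, by
Proposition \ref{p: sharp}(a). Hence the first integral in (\ref{e: Radon Nstar}) converges absolutely
and may be differentiated under the integral sign. So $\Rt_Q\phi$ is smooth, and
$$
\sup_S|L_u\Rt_Q\phi|\leq C'\mu_{u,d+1}(\phi).
$$
It is right $N_Q$-invariant by invariance of the measure on $N_Q/N_Q\cap H$. This proves the
convergence and continuity assertions for $\Rt_Q$.

Those for $\Ht_Q$ follow by restriction to $L$, once we know that $\Ht_Q\phi$ is right invariant under
$L\cap H$. Let $l\in L\cap H$; then $l\in MA_\fh$. By (\ref{e: rho}) we have $2\rho_*=\rho_Q-\rh$ on
$\fah$. So (\ref{e: Radon Nstar}) gives $\Rt_Q\phi(gl)=\delta_Q(l)^{-1}\Rt_Q\phi(g)$, as required.
Uniqueness follows from the density of $C_c^\infty(G/H)$.
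\end{proof}

\begin{Thm}\label{t: converse}
Let $G/H$ have split rank one and suppose that $Q\in\cP(A)$ is not $\fh$-compatible. Then there is a
positive $K$-invariant function $\phi\in\cC(G/H)$ for which the integral {\rm(\ref{e: Radon})} diverges
at every $g\in G$.
\end{Thm}

\begin{proof}
Let $p(g)$ be the square of the Hilbert--Schmidt norm of $\xi(g\sigma(g)^{-1})$. This is a smooth
$K$-invariant function on $G/H$, and $p\asymp e^{8\rho\tau}$ by (\ref{e: norms}). Each derivative
$L_up$ is a quadratic form in the matrix entries of $\xi(g\sigma(g)^{-1})$, so $|L_up|\leq C_up$. Put
$\phi=p^{-(\lambda_Q+\rho)/(8\rho)}$. Then $\phi\asymp e^{-(\lambda_Q+\rho)\tau}$, and
$|L_u\phi|\leq C_u'\phi$ by the chain rule. As $\lambda_Q>0$, it follows that $\phi\in\cC(G/H)$. The
divergence follows from Proposition \ref{p: sharp}(b) and Lemma \ref{l: tau}(a).
\end{proof}

\begin{Rem}
For $\mathrm{SL}(n,\R)/\mathrm{GL}(n-1,\R)$, Theorem \ref{t: converse} is contained in the
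classification of \cite{BKS1}, from which we have taken the choice of test function. That paper also
treats the minimal parabolic subgroups with a split component inside $H$. These are not considered in
the theorem of \cite{BK}, nor here.
\end{Rem}

\end{document}
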